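\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Inhomogeneities of arbitrary shape and contrast]{First order voltage perturbations for conductivity inhomogeneities of arbitrary shape and contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We consider the voltage potential in a bounded domain whose conductivity is modified, away from the boundary, by inhomogeneities of arbitrary shape and contrast. Assuming only that a capacity of the perturbation tends to zero, we show that the first order correction is the sum of a polarisation tensor term and of a nonlocal term, given by a positive measure on pairs of points. In dimension two the nonlocal term is absent. In higher dimensions every such measure occurs. In the $L^1$ setting of Capdeboscq and Ong \cite{CO}, this settles whether an additional integrability assumption is needed, and we find the exact range of exponents for which their formula holds.

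\section{The general framework}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. The background conductivity $\gamma_0\in W^{2,d}_{\rm loc}(\R^d;\R^{d\times d})$ is symmetric, with $0<\lambda_0I\le\gamma_0\le\Lambda_0I$. For $n\ge1$, $\gamma_n$ is a symmetric positive definite matrix field with $\gamma_n,\gamma_n^{-1}\in L^\infty(\Omega)$. No bound uniform in $n$ is assumed. For $n\ge0$ the potential $u_n\in H^1(\Omega)$ solves $\dv(\gamma_n\nabla u_n)=0$ in $\Omega$, with either
\begin{equation}\label{eq:D}
u_n=g\ \text{ on }\partial\Omega,\qquad g\in H^{1/2}(\partial\Omega),
\end{equation}
or, for some $h\in H^{-1/2}(\partial\Omega)$ of mean zero,
\begin{equation}\label{eq:N}
\gamma_n\nabla u_n\cdot\nu=h\ \text{ on }\partial\Omega,\qquad \int_{\partial\Omega}u_n=0.
\end{equation}
For a symmetric matrix $A$ we write $A[\zeta]=A\zeta\cdot\zeta$. We denote by $A_+$ its positive part, by $|A|$ its operator norm and by $|A|_F$ its Frobenius norm. The latter is used in Lebesgue norms.

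\begin{defn}\label{def:cap}
Let $P_n=(\gamma_n-\gamma_0)_+$ and $R_n=(\gamma_n^{-1}-\gamma_0^{-1})_+$, extended by zero outside $\Omega$. The \emph{capacity} of the perturbation is
\[
c_n=\sum_{i=1}^d\Big(\min_{\xi\in H^1_0(\Omega)}\int_\Omega P_n[e_i+\nabla\xi]+|\nabla\xi|^2
+\min_{\substack{\sigma\in L^2(\R^d)^d\\ \dv\sigma=0}}\int_{\R^d}R_n[e_i+\sigma]+|\sigma|^2\Big).
\]
\end{defn}

\begin{assumption}
The following two conditions are in force throughout.
\begin{enumerate}
\item There is a compact set $K\subset\Omega$ outside which $\gamma_n=\gamma_0$ for all $n$.
\item A sequence $\e_n>0$ is given, with $\e_n\to0$ and $c_n=O(\e_n)$.
\end{enumerate}
\end{assumption}

\begin{rem}\label{rem:cap}
One may take $\e_n=c_n$ as soon as $0<c_n\to0$. The choice $\xi=\sigma=0$ gives
\[
c_n\le C\big(\|\gamma_n-\gamma_0\|_{L^1}+\|\gamma_n^{-1}-\gamma_0^{-1}\|_{L^1}\big),
\]
but $c_n$ can be much smaller. Suppose that the inhomogeneities lie in finitely many balls $B(x_k,r_k)$ whose doubles are disjoint and contained in $\Omega$. Then $c_n\le C\sum r_k^d$, whatever their shapes and conductivities. To see this, take cut-off functions $\chi_k$ for these balls, $\xi=-\sum\chi_k\,(x-x_k)_i$ and $\sigma=-\sum\dv(\chi_kS_k)$, where $S_k$ is a skew-symmetric matrix field, linear in $x-x_k$, with divergence $e_i$.

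Suppose now that $\gamma_0=I$. If $\gamma_n\ge I$, then $c_n$ is the sum over $i$ of the power gaps $\int_\Omega\gamma_n[\nabla u_n]-|\Omega|$ for $g=x_i$. If $\gamma_n\le I$, the choice $\sigma=(\gamma_n\nabla u_n-e_i)1_\Omega$ bounds $c_n$ by the sum of the power gaps for $h=\nu_i$. These gaps are fixed linear functionals of $u_n-u_0$ away from $K$. In these two cases, therefore, $c_n\to0$ is necessary for $u_n\to u_0$, and with $\e_n=c_n$ the leading term below is not identically zero.
\end{rem}

Write $L=\dv(\gamma_0\nabla\cdot)$. The Green function $G_y$ solves $LG_y=\delta_y$ and vanishes on $\partial\Omega$. The Neumann function $N_y$ solves $LN_y=\delta_y$, with conormal derivative $|\partial\Omega|^{-1}$ and mean zero on $\partial\Omega$. Our main result is the following.

\begin{thm}\label{thm:main}
There exist a subsequence, a finite symmetric matrix valued measure $m$ on $K$, and a symmetric measure $J\ge0$ on $\{(x,x')\in K\times K:x\ne x'\}$ with $\iint|x-x'|^2\,dJ<\infty$, such that, with
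\begin{equation}\label{eq:b}
b(u,v)=\sum_{i,j}\int_K\partial_iu\,\partial_jv\,dm_{ij}+\iint\big(u(x)-u(x')\big)\big(v(x)-v(x')\big)\,dJ(x,x'),
\end{equation}
there holds
\begin{equation}\label{eq:formula}
u_n(y)-u_0(y)=\e_n\,b(u_0,G_y)+o(\e_n)
\end{equation}
for \eqref{eq:D}, and the same formula with $N_y$ for \eqref{eq:N}. For every $\delta>0$ the remainder is uniform for $y\in\overline\Omega$ with $\dist(y,K)\ge\delta$, and for $g$ or $h$ of norm at most one. If $d=2$, then $J=0$.
\end{thm}

We turn to the normalisation of \cite{CO}. Suppose that $\gamma_n=\gamma_0$ outside a measurable set $\omega_n\subset K$, and that
\begin{equation}\label{eq:L1}
d_n=\big(\gamma_n+\gamma_0\gamma_n^{-1}\gamma_0\big)1_{\omega_n}\quad\text{satisfies}\quad 0<\e_n:=\|d_n\|_{L^1(\Omega)}\to0.
\end{equation}
Assumption (2) then holds by Remark~\ref{rem:cap}. Along a subsequence, $|d_n|_F/\e_n$ converges weakly$^*$ to a probability measure $\mu$, and $(\gamma_n-\gamma_0)/\e_n$ to $D\mu$ with $D\in L^\infty(d\mu)$. Let $A_n=\{|\gamma_n|>\Lambda_0\}\subset\omega_n$.

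\begin{thm}\label{thm:local}
Under \eqref{eq:L1}, Theorem~\ref{thm:main} holds with $m=(D-W)\mu$, where $0\le W\le I$, and $W\le d^{-1/2}I$ for isotropic conductivities. For smooth $u$,
\begin{equation}\label{eq:JW}
\iint\big(u(x)-u(x')\big)^2\,dJ\le\int W[\nabla u]\,d\mu .
\end{equation}
Moreover $J=0$ under any one of the following conditions.
\begin{enumerate}
\item[(a)] $\|\gamma_n\|_{L^{d-1}(A_n)}\to0$. This is automatic when $d=2$.
\item[(b)] $d\ge3$, $\|\gamma_n\|_{L^p(A_n)}\to0$, and $\gamma_n^{-1}$ is bounded in $L^q(\{\dist(\cdot,A_n)\le\rho_n\})$, where $1<p<\infty$, $1\le q\le\infty$,
\[
\frac1p+\frac1q\le\frac2{d-1}\qquad\text{and}\qquad\rho_n^{d-2}/\e_n\to\infty .
\]
\item[(c)] $\|\gamma_n\|_{L^1(A_n)}=o(\e_n)$.
\end{enumerate}
\end{thm}

Both results are optimal in the following sense.

\begin{thm}\label{thm:sharp}
\textup{(i)} Let $\gamma_0=I$ and let $K\subset\Omega$ be a closed ball. Every pair $(m,J)$ as in Theorem~\ref{thm:main}, with $J=0$ if $d=2$, occurs for some $(\gamma_n,\e_n)$.

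\textup{(ii)} Let $d\ge3$ and $p,q\in[1,\infty]$. Consider sequences satisfying \eqref{eq:L1}, with $\gamma_n$ bounded in $L^p(\Omega)$ and $\gamma_n^{-1}$ bounded in $L^q(\Omega)$. If
\begin{equation}\label{eq:range}
\frac1p+\frac1{\max(p,q)}<\frac2{d-1},
\end{equation}
then $J=0$ for all of them. If \eqref{eq:range} fails, there is such a sequence, isotropic and with $\gamma_0=I$, along no subsequence of which \eqref{eq:formula} holds with $J=0$, whatever the measure $m$.
\end{thm}

The formula with $J=0$ is due to Capdeboscq and Vogelius \cite{CV} for bounded contrast. Capdeboscq and Ong \cite{CO} proved it under \eqref{eq:L1} and two further hypotheses. First, $\omega_n$ splits into a part $\omega_n^+$ where $\gamma_n\ge\gamma_0$ and a part $\omega_n^-$ where $\gamma_n\le\gamma_0$. Second, one of the following holds:
\begin{itemize}
\item $d_n$ is bounded in $L^p(\omega_n^+)$ for some $p>d$;
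\item $d=2$, and $d_n$ is bounded in $L^p(\omega_n^-)$ for some $p>2$;
\item $d_n$ is bounded in $L^p(\omega_n^+)$ for some $p>\frac d2$, and $\dist(\omega_n^+,\omega_n^-)>\|d_n\|_{L^1(\omega_n^+)}^\tau$ for some $\tau<\frac1{d-1}$.
\end{itemize}
They left open whether a hypothesis of the second kind is necessary. By Theorems~\ref{thm:local} and~\ref{thm:sharp}, it is necessary exactly when $d\ge3$, and the splitting is never needed. The first two alternatives imply (a). For $d\ge3$, the third implies, along a subsequence, either (c) or (b) with $q=\infty$; this remains true with $\frac{d-1}2$ and $\frac1{d-2}$ in place of $\frac d2$ and $\frac1{d-1}$.

Expansions uniform in the conductivity were obtained for special geometries: inclusions of small diameter in \cite{NV}, and thin ones in \cite{DV}. For perturbations of boundary conditions, general formulae normalised by a capacity are found in \cite{BDM}.

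Several ideas below come from homogenisation. The shape of \eqref{eq:b} is that of the Beurling--Deny formula \cite{BD}, whose role for composite media was shown by Mosco \cite{Mo}. Thin fibres are a classical source of nonlocal limits \cite{BB}, and Camar-Eddine and Seppecher \cite{CS} realised all Dirichlet forms as limits when $d\ge3$. Our wires follow their idea. Briane and Casado-D\'iaz showed that limits are local in the plane \cite{BC1}. The use of good $(d-1)$-dimensional slices is taken from \cite{BC2} and from Bella and Sch\"affner \cite{BS}. In our setting the limit medium is simply $\gamma_0$. The object of study is the next term, which has no sign and is not a Dirichlet form.

We do not treat inhomogeneities approaching $\partial\Omega$, and we do not claim that $c_n\to0$ is necessary beyond the cases of Remark~\ref{rem:cap}.

\medskip
The proof extends the first order response from solutions of $Lu=0$ to arbitrary smooth functions. The difficulty is that an almost insulated region cannot support a source $Lu\ne0$. We remove the source on a small set which we now construct.

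We fix fields $\xi_i,\sigma_i$, depending on $n$, in one of two ways. The \emph{variational choice} consists of the minimisers in Definition~\ref{def:cap}. The \emph{trivial choice} $\xi_i=\sigma_i=0$ is allowed when $\|P_n\|_{L^1}+\|R_n\|_{L^1}=O(\e_n)$, and is used for Theorems~\ref{thm:local} and~\ref{thm:sharp}. Put $\xi=(\xi_1,\dots,\xi_d)$, $X=x+\xi$, $j_i=e_i+\sigma_i$, and
\[
k_n=\sum_i\big(P_n[\nabla X_i]+|\nabla\xi_i|^2+R_n[j_i]+|\sigma_i|^2\big),\qquad\text{so that }\int_{\R^d}k_n=O(\e_n).
\]

\begin{lem}\label{lem:Sob}
There are sets $Z_n$, empty for the trivial choice, such that $|Z_n|=O(\e_n)$ and $\dist(\cdot,K)=O(\e_n^{1/d})$ on $Z_n$, and such that, with $\theta_n=1-1_{Z_n}$,
\begin{equation}\label{eq:Sob}
\|\theta_n\phi\|_{L^{d/(d-1)}}\le C_d\sum_i\int_\Omega|j_i\cdot\nabla\phi|\qquad\text{for all }\phi\in H^1_0(\Omega).
\end{equation}
\end{lem}

\begin{proof}
See Appendix~\ref{app}.
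\end{proof}

Fix $r=4d$, with conjugate exponent $r'$, and let $\W=W^{2,r}(\R^d)\subset C^{1,3/4}(\R^d)$, with norm $\|\cdot\|$. As $\gamma_0\in W^{1,r}(\Omega)$, the operator $L$ maps $\W$ into $L^r(\Omega)$ and satisfies interior $W^{2,r}$ estimates \cite{GT}. From now on $n$ is large, and unspecified integrals are over $\Omega$.

\begin{defn}
For $u\in\W$ and $w\in H^1_0(\Omega)$, let
\begin{align}
\cL_n(u,w)&=\int\gamma_n[\nabla(u+w)]-\gamma_0[\nabla u]+2\theta_nw\,Lu\label{eq:La}\\
&=\int(\gamma_n-\gamma_0)[\nabla(u+w)]+\gamma_0[\nabla w]-2\int_{Z_n}w\,Lu.\label{eq:Lb}
\end{align}
The \emph{corrector} $w^u$ is the minimiser of $\cL_n(u,\cdot)$, and $b_n$ is the symmetric bilinear form such that $b_n(u,u)=\cL_n(u,w^u)$.
\end{defn}

By \eqref{eq:Lb}, $w^u$ and $b_n$ only involve $u$ near $K$. They are thus defined, for large $n$, on functions of class $W^{2,r}$ near $K$, and they vanish if $u$ is constant near $K$. The corrector satisfies
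\begin{equation}\label{eq:EL}
\int\gamma_n\nabla(u+w^u)\cdot\nabla\phi=-\int\theta_n\phi\,Lu\qquad\text{for all }\phi\in H^1_0(\Omega).
\end{equation}
Polarising \eqref{eq:Lb}, and using that $w^u$ is a critical point, we obtain
\begin{equation}\label{eq:B1}
b_n(u,v)=\int(\gamma_n-\gamma_0)\nabla(u+w^u)\cdot\nabla v-\int_{Z_n}w^uLv .
\end{equation}
If $v\in H^1_0(\Omega)$ and $Lv\in L^r(\Omega)$, then \eqref{eq:EL} turns this into
\begin{equation}\label{eq:B2}
b_n(u,v)=\int\theta_nw^uLv+\int_{Z_n}v\,Lu .
\end{equation}

\begin{prop}\label{prop:form}
There holds $|b_n(u,v)|\le C\e_n\|u\|\|v\|$. Every pointwise limit of a subsequence of $b_n/\e_n$ is of the form \eqref{eq:b}, with $J=0$ if $d=2$.
\end{prop}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
As $\W$ is separable, a subsequence of $b_n/\e_n$ converges to a form $b$, uniformly on compact subsets of $\W\times\W$. Let $\chi\in C_c^\infty(\Omega)$ equal one near $K$ and be supported within distance $\delta/2$ of $K$. The functions $u_0$, $G_y$ and $N_y$ of the statement solve $Lv=0$ in a fixed neighbourhood of $\supp\chi$. They are uniformly bounded in $L^2$ there, the last two by the De Giorgi--Nash--Moser estimates. By the interior estimates, their products with $\chi$ form a precompact subset of $\W$.

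In the Dirichlet case $w^{u_0}=u_n-u_0$. Green's formula and \eqref{eq:B1} give
\[
u_n(y)-u_0(y)=\int(\gamma_n-\gamma_0)\nabla u_n\cdot\nabla G_y=b_n(u_0,G_y),
\]
and \eqref{eq:formula} follows. In the Neumann case, let $\tilde u_n$ solve $L\tilde u_n=0$ with the same trace as $u_n$. In the same way $u_n(y)-u_0(y)=b_n(\tilde u_n,N_y)$. Taking $y\in\partial\Omega$, the maximum principle and the interior estimates yield $\|\chi(\tilde u_n-u_0)\|\le C\e_n\|\chi\tilde u_n\|$. The left-hand side is therefore $O(\e_n)$, and $u_n(y)-u_0(y)=b_n(u_0,N_y)+O(\e_n^2)$.
\end{proof}

Section~\ref{sec:ape} contains the a priori estimates, including the bound in Proposition~\ref{prop:form}. The rest of that proposition is proved in Section~\ref{sec:form}. Theorem~\ref{thm:local} is proved in Section~\ref{sec:prop}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:ex}.

\section{A priori estimates}\label{sec:ape}

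\begin{notation}
We drop the index $n$ from $\e,\theta,Z,k,P,R$, and write $\|\cdot\|_p$ for Lebesgue norms. In this section, the constants implied by $\lesssim$ depend neither on $n$ nor on the functions $u,\phi$. We set
\[
E(\phi,\psi)=\int\gamma_n\nabla\phi\cdot\nabla\psi,\qquad E(\phi)=E(\phi,\phi),\qquad E^-(\phi)=\int(\gamma_0^{-1}+R)^{-1}[\nabla\phi].
\]
\end{notation}

The matrix $(\gamma_0^{-1}+R)^{-1}$ is below both $\gamma_n$ and $\gamma_0$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\sum_i\int|f|\,|j_i\cdot\nabla\phi|\lesssim\Big(\int f^2(1+k)\Big)^{1/2}E^-(\phi)^{1/2}.
\end{equation}

\begin{lem}\label{lem:X}
There holds $\|\xi\|_{r'}\lesssim\e$. For $u\in\W$, the function $\hat w=u\circ X-u\in H^1_0(\Omega)$ satisfies
\begin{equation}\label{eq:hat}
\int P[\nabla(u\circ X)]+|\nabla\hat w|^2\lesssim\e\|\nabla u\|_\infty^2+\e^{r'}\|u\|^2 .
\end{equation}
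If $d=2$, then $\|\xi\|_\infty\to0$.
\end{lem}

\begin{proof}
Only the variational choice needs a proof. We have
\[
\nabla(u\circ X)=\sum_i\partial_iu(X)\nabla X_i,\qquad\nabla\hat w=\sum_i\partial_iu(X)\nabla\xi_i+\nabla u(X)-\nabla u .
\]
Since $r'\le\frac32$, there holds $|\nabla u(X)-\nabla u|^2\lesssim\|u\|^2|\xi|^{r'}$. This proves \eqref{eq:hat} with $\|\xi\|_{r'}^{r'}$ in place of $\e^{r'}$.

Let $\|f\|_r\le1$, and let $\psi\in H^1_0(\Omega)$ solve $-\Delta\psi=f$. Choose $u\in\W$ equal to $\psi$ near $K$, with $\|u\|\lesssim1$. Testing the Euler--Lagrange equation of $\xi_i$ with $\psi+\hat w$, we find
\[
\int\xi_if=-\int P\nabla X_i\cdot\nabla(u\circ X)-\int\nabla\xi_i\cdot\nabla\hat w\lesssim\e^{1/2}\big(\e+\|\xi\|_{r'}^{r'}\big)^{1/2}.
\]
Poincar\'e's inequality gives $\|\xi\|_{r'}\le1$. Hence $\|\xi\|_{r'}^2\lesssim\e^2+\e\|\xi\|_{r'}$, and $\|\xi\|_{r'}\lesssim\e$.

Let $d=2$ and extend $\xi$ by zero. As $\|\nabla\xi\|_1\lesssim\e^{1/2}$, each strip of width $\e^{1/4}$ parallel to an axis contains a line on which $|\xi|\lesssim\e^{1/4}$. Such lines cut the plane into rectangles of diameter $O(\e^{1/4})$. Since $\dv((I+P)\nabla X_i)=0$ in $\Omega$, the maximum principle in each rectangle, intersected with $\Omega$, gives $\|\xi\|_\infty\lesssim\e^{1/4}$.
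\end{proof}

Let $H(t)=\min(t^2,|t|)$ and $s=\frac{2d}{2d-1}$, so that $r'<s<\frac d{d-1}$. Given $u\in\W$, put
\[
a=\gamma_0\nabla u,\qquad F=\sum_ia_ij_i,\qquad\Theta(\phi)=\int F\cdot\nabla\phi+\theta\phi\,Lu .
\]

\begin{lem}\label{lem:Theta}
Let $\|u\|\le1$, and let $\phi\in H^1_0(\Omega)$ satisfy $E^-(\phi)\le A\e$. Then $\|\theta H(\phi)\|_{d/(d-1)}\lesssim(1+A)\e$, and
\begin{equation}\label{eq:Theta}
|\Theta(\phi)|\lesssim\|\nabla u\|_\infty\big(\e E^-(\phi)\big)^{1/2}+\big(\e\|\theta H(\phi)\|_s\big)^{1/2}+o(\e),
\end{equation}
where, for given $A$, the last term is uniform in $u$ and $\phi$.
\end{lem}

\begin{proof}
Let $Y=\|\theta H(\phi)\|_{d/(d-1)}$. Since $H'^2\le4\min(H,1)$, we have $\int H'(\phi)^2(1+k)\lesssim Y+\e$. Applying \eqref{eq:Sob} to $H(\phi)$, and then \eqref{eq:CS}, we get $Y\lesssim(Y+\e)^{1/2}(A\e)^{1/2}$. This is the first claim.

Let $\delta=\e^{1/(3d)}$. Write $\phi=\phi_1+\phi_2$ with $\phi_1=\max(-\delta,\min(\phi,\delta))$, and let $S=\{|\phi|>\delta\}$. Then $|S\setminus Z|\le(Y/\delta^2)^{d/(d-1)}=o(\e)$. By \eqref{eq:CS} with $f=1_S$,
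\[
\sum_i\int|j_i\cdot\nabla\phi_2|\lesssim\big(\e E^-(\phi)\big)^{1/2}+o(\e).
\]
This bounds $\int F\cdot\nabla\phi_2$ as required. By \eqref{eq:Sob} it also gives $\|\theta\phi_2\|_{d/(d-1)}=O(\e)$, so that $|\int\theta\phi_2Lu|\le O(\e)|S|^{1/d-1/r}=o(\e)$.

For $\phi_1$ we use $\dv F=\sum_ij_i\cdot\nabla a_i=Lu+\sum_i\sigma_i\cdot\nabla a_i$, which yields
\[
\Theta(\phi_1)=-\sum_i\int_Z\phi_1\,j_i\cdot\nabla a_i-\sum_i\int\theta\phi_1\,\sigma_i\cdot\nabla a_i .
\]
Here $\|\nabla a\|_r\lesssim1$ and $\|j_i\|_{L^2(Z)}\lesssim\e^{1/2}$. The first sum is thus $O(\delta\e^{1-1/r})=o(\e)$. Since $\frac1{2s}+\frac12+\frac1r=1$ and $\phi_1^2\le H(\phi)$, the second is $O(\e^{1/2}\|\theta H(\phi)\|_s^{1/2})$.
\end{proof}

\begin{prop}\label{prop:ape}
Let $\|u\|\le1$ and $w=w^u$. Then
\begin{equation}\label{eq:crude}
|b_n(u,u)|+E(w-\hat w)+E^-(w)\lesssim\e,
\end{equation}
and, for fixed $u$,
\begin{equation}\label{eq:fine}
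\|\theta H(w)\|_s=o(\e),\qquad\limsup_n|b_n(u,u)|/\e\lesssim\|\nabla u\|_\infty^2 .
\end{equation}
\end{prop}

\begin{proof}
Put $\ell=\|\nabla u\|_\infty$ and $\beta=\ell^2\e+\e^{r'}\lesssim\e$. By \eqref{eq:Lb}, Lemma~\ref{lem:X} and the inequality $|\hat w|\le\ell|\xi|$,
\begin{equation}\label{eq:up}
b_n(u,u)\le\cL_n(u,\hat w)\le C\beta+C\e\|Lu\|_{L^r(Z)} .
\end{equation}
Let $\mathcal G(\phi)=\int\gamma_n^{-1}[\gamma_n\nabla(u+\phi)-F]$. The pointwise identity
\[
\gamma_n^{-1}[\gamma_n\zeta-F]=(\gamma_n-\gamma_0)[\zeta]+(\gamma_n^{-1}-\gamma_0^{-1})[F]+\gamma_0^{-1}[\gamma_0\zeta-F]
\]
and \eqref{eq:hat} show that $\mathcal G(\hat w)\lesssim\beta$. As $E(w-\hat w)\le2\mathcal G(w)+2\mathcal G(\hat w)$ and $E^-(\hat w)\lesssim\beta$, we obtain
\begin{equation}\label{eq:EG}
E(w-\hat w)+E^-(w)\lesssim\mathcal G(w)+\beta .
\end{equation}
Completing the square in \eqref{eq:La} gives
\begin{align}
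b_n(u,u)&=\mathcal G(w)+2\Theta(w)-\int\big((\gamma_n^{-1}-\gamma_0^{-1})[F]+\gamma_0^{-1}[F-a]\big)\notag\\
&\ge\mathcal G(w)+2\Theta(w)-C\ell^2\e .\label{eq:low}
\end{align}
Lemma~\ref{lem:Theta} with $A=1$ and the linearity of $\Theta$ imply that $|\Theta(\phi)|\lesssim(\e E^-(\phi))^{1/2}$ for every $\phi$. Together, \eqref{eq:up}--\eqref{eq:low} now give $\mathcal G(w)\lesssim\e$ and \eqref{eq:crude}. By polarisation, $|b_n(u,v)|\lesssim\e\|u\|\|v\|$.

Let $\|f\|_r\le1$, and let $\psi\in H^1_0(\Omega)$ solve $L\psi=f$. Then $\psi$ is bounded in $W^{2,r}$ near $K$, and by \eqref{eq:B2},
\[
\Big|\int\theta wf\Big|\le|b_n(u,\psi)|+\int_Z|\psi\,Lu|\lesssim\e^{1-1/r}.
\]
Thus $\|\theta w\|_{r'}=o(\e^{1/2})$, and $\theta H(w)/\e\to0$ in measure. This sequence is bounded in $L^{d/(d-1)}$ by Lemma~\ref{lem:Theta}, so it tends to zero in $L^s$.

Finally, \eqref{eq:Theta} and \eqref{eq:EG} now give $|\Theta(w)|\lesssim\ell\e^{1/2}(\mathcal G(w)+\beta)^{1/2}+o(\e)$. By \eqref{eq:low} and Young's inequality, $b_n(u,u)\ge-C\ell^2\e-o(\e)$. The matching upper bound is \eqref{eq:up}, since $\|Lu\|_{L^r(Z)}\to0$.
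\end{proof}

\section{Proof of Proposition~\ref{prop:form}}\label{sec:form}

Let $b$ be a pointwise limit of $b_n/\e_n$. It vanishes when one argument is constant near $K$, so it is defined on $C^\infty(\R^d)$. By \eqref{eq:fine}, polarisation and a cut-off,
\begin{equation}\label{eq:C1}
|b(u,v)|\le C\|\nabla u\|_{L^\infty(\R^d)}\|\nabla v\|_{L^\infty(\R^d)} .
\end{equation}

\subsection{The structure of the limit form}

\begin{lem}\label{lem:sign}
If $u,v\in C_c^\infty(\R^d)$ are nonnegative and have disjoint supports, then $b(u,v)\le0$.
\end{lem}

\begin{proof}
Let $f=u-v$ and $w=w^f$. For $\tau>0$, let $\Gamma:\R\to\R^2$ be a smooth curve with $\Gamma(0)=0$, $|\Gamma'|=1$, and $\Gamma'(t)=(\sgn t,0)$ for $|t|\ge\tau$. We use $\Gamma_i(f+w)-\Gamma_i(f)$ as a competitor for $b_n(\Gamma_i(f),\Gamma_i(f))$ in \eqref{eq:La}, and add the two inequalities. Since $|\Gamma'|=1$, the two gradient terms add up to those of $\cL_n(f,w)$. Since $\Gamma'\cdot\Gamma''=0$, we also have $\Gamma'(f)\cdot L(\Gamma(f))=Lf$. Therefore
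\[
\sum_{i=1}^2b_n(\Gamma_i(f),\Gamma_i(f))-b_n(f,f)\le2\int\theta\big(\Gamma(f+w)-\Gamma(f)-\Gamma'(f)w\big)\cdot L(\Gamma(f)).
\]
The bracket is at most $C_\tau H(w)$ in norm, so the right-hand side is $o(\e)$ by \eqref{eq:fine}. Hence $\sum_ib(\Gamma_i(f),\Gamma_i(f))\le b(f,f)$.

Now $\nabla f=0$ wherever $f=0$. As $\tau\to0$, it follows that $\nabla\Gamma_1(f)\to\nabla(u+v)$ and $\nabla\Gamma_2(f)\to0$ uniformly. By \eqref{eq:C1}, $b(u+v,u+v)\le b(u-v,u-v)$.
\end{proof}

\begin{lem}\label{lem:BD}
A symmetric bilinear form on $C^\infty(\R^d)$ which vanishes on functions constant near $K$, and which satisfies \eqref{eq:C1} and the conclusion of Lemma~\ref{lem:sign}, is of the form \eqref{eq:b}. For smooth $\phi,\psi$ and $\zeta\in\R^d$,
\begin{equation}\label{eq:HF}
\int\phi\psi\,dm[\zeta]=\lim_{\lambda\to\infty}\lambda^{-2}b\big(\phi e^{i\lambda\zeta\cdot x},\psi e^{-i\lambda\zeta\cdot x}\big).
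\end{equation}
\end{lem}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

By density, \eqref{eq:b} holds on $\W$. To show that $J$ vanishes we use the following criterion.

\begin{lem}\label{lem:crit}
Suppose that $\|\xi\|_\infty\to0$. Suppose also that for every $e\in\{\pm e_1,\dots,\pm e_d\}$, all real $t_0<t_1$, and every $u\in C_c^\infty(\Omega)$ supported in $\{x\cdot e<t_0\}$,
\begin{equation}\label{eq:far}
\int_{\{x\cdot e>t_1\}}\gamma_n[\nabla w^u]=o(\e).
\end{equation}
Then $J=0$.
\end{lem}

\begin{proof}
Let $u,v\in C_c^\infty(\Omega)$ be supported in $\{x\cdot e<t_1\}$ and $\{x\cdot e>t_1\}$ respectively. For large $n$ the same is true of $\hat U=u\circ X$ and $\hat V=v\circ X$. Put $U=u+w^u$ and $V=v+w^v$. By \eqref{eq:EL}, $E(U,\hat V)=E(\hat U,V)=0$, and clearly $E(\hat U,\hat V)=0$. By \eqref{eq:B2} and \eqref{eq:EL},
\[
b_n(u,v)=\int\theta U\,Lv=-E(U,V)=-E(U-\hat U,V-\hat V).
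\]
Both $U-\hat U$ and $V-\hat V$ have energy $O(\e)$ by \eqref{eq:crude}. The first equals $w^u$ on $\{x\cdot e>t_1\}$, and the second equals $w^v$ on $\{x\cdot e<t_1\}$. By \eqref{eq:far}, $b(u,v)=0$, that is, $\iint u(x)v(x')\,dJ=0$. Any two distinct points are separated by a hyperplane normal to an axis, so $J=0$.
\end{proof}

In the verifications of \eqref{eq:far} we take $e=e_1$ and write $w=w^u$, extended by zero. Constants may depend on $u$, $t_0$ and $t_1$. Note that $\dv(\gamma_n\nabla w)=0$ in $\Omega\cap\{x_1>t_0\}$.

\subsection{The case $d=2$}

Fix $t_0<a_1<a_2<t_1$. We first show that
\begin{equation}\label{eq:sup}
|w|\lesssim\e^{1/2}\quad\text{on }\{x_1\ge a_2\}.
\end{equation}
For each $n$, $w$ is continuous in $\{x_1>t_0\}$ by De Giorgi's theorem. Suppose that $|w|>\delta>0$ at a point of $\{x_1\ge a_2\}$. By the maximum principle, the component of $\{x_1>t_0,\ |w|>\delta\}$ containing this point meets $\{x_1<a_1\}$. It therefore contains a simple polygonal arc which crosses the strip $\{a_1<x_1<a_2\}$, and divides it into an upper and a lower part.

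Let $\phi=1$ on the upper part and $\phi=\min(1,|w|/\delta)$ on the lower part. Both definitions give $1$ near the arc, so $\phi$ is locally $H^1$ in the strip. It equals $1$ far above and $0$ far below. If $\chi=\chi(x_1)\in C_c^\infty(a_1,a_2)$ has integral one, then
\[
1=\int\chi\,\partial_2\phi=\int\chi\,j_2\cdot\nabla\phi-\int\chi\,\sigma_2\cdot\nabla\phi .
\]
The first term is $O(\e^{1/2}/\delta)$, by \eqref{eq:CS} with $f=1$ and \eqref{eq:crude}. Let $\tilde\chi(x_2)$ be a cut-off function equal to one on $\overline\Omega$. Since $\dv\sigma_2=0$, the second term equals $\int_{\R^2}\phi\,\sigma_2\cdot\nabla(\chi\tilde\chi)=O(\e^{1/2})$. Thus $\delta\lesssim\e^{1/2}$, which is \eqref{eq:sup}.

Let $\zeta$ be smooth, with $\zeta=0$ near $(-\infty,a_2]$ and $\zeta=1$ near $[t_1,\infty)$. By Lemma~\ref{lem:X}, for large $n$ the function $\zeta(X_1)$ vanishes on $\{x_1\le a_2\}$ and equals one on $\{x_1\ge t_1\}$. Testing with $\zeta(X_1)^2w$, and using $\gamma_n[\nabla X_1]\lesssim1+k$ and \eqref{eq:sup}, we find
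\[
\int_{\{x_1>t_1\}}\gamma_n[\nabla w]\lesssim\int_{\{x_1>a_2\}}w^2(1+k)\lesssim\int\theta H(w)+\e\Big(|Z|+\int k\Big)=o(\e).
\]
Lemma~\ref{lem:crit} gives $J=0$. This completes the proof of Proposition~\ref{prop:form}.

\section{Properties of the polarisation tensor and of the measure $J$}\label{sec:prop}

We prove Theorem~\ref{thm:local}, with the trivial choice. Thus $\theta=1$ and $\hat w=0$, and Proposition~\ref{prop:ape} gives $E(w^u)\lesssim\e$ and $\|H(w^u)\|_s=o(\e)$.

\subsection{Bounds}

Let $d_n'=(\gamma_n-\gamma_0)\gamma_n^{-1}(\gamma_n-\gamma_0)$, which equals $d_n-2\gamma_0$ on $\omega_n$. Along a subsequence $d_n'/\e\rightharpoonup D'\mu$. Since $0\le d_n'\le d_n$, we have $0\le D'\le I$, and $D'\le d^{-1/2}I$ in the isotropic case. Minimising the integrand of \eqref{eq:Lb} pointwise, and on the other hand taking $w=0$, we find in the limit
\[
\int(D-D')[\nabla u]\,d\mu\le b(u,u)\le\int D[\nabla u]\,d\mu .
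\]
Apply this to $\phi\cos(\lambda\zeta\cdot x)$ and $\phi\sin(\lambda\zeta\cdot x)$, add, and use \eqref{eq:HF}. The result is $(D-D')\mu\le m\le D\mu$, that is, $m=(D-W)\mu$ with $0\le W\le D'$. The upper bound on $b(u,u)$ is then \eqref{eq:JW}. Applied to bump functions vanishing near $\supp\mu$, it shows that $J$ is carried by $\supp\mu\times\supp\mu$.

\subsection{Vanishing of $J$}

The case $d=2$ is done, so let $d\ge3$. We verify \eqref{eq:far}, and may assume that $|u|\le\frac12$. Let $U=u+w$ and $\phi=(|U|-1)_+\sgn U$. Then $|\phi|\le2H(w)$, so \eqref{eq:EL} gives $E(\phi)=-\int\phi\,Lu=o(\e)$. As $U=w$ on $\{x_1>t_0\}$, it suffices to prove \eqref{eq:far} for $T=\max(-1,\min(w,1))$ in place of $w$.

Fix $0<\delta<1$. We claim that there are sets $I_n\subset(t_0,t_1)$, with $|I_n|\ge(t_1-t_0)/2$, such that
\begin{equation}\label{eq:claim}
\int_{A_n\cap\{|w|>\delta,\ x_1\in I_n\}}|\gamma_n|=o(\e).
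\end{equation}
Assume this for the moment. Since $\int T^2=o(\e)$ and $\int_{A_n}|\gamma_n|\le\e$, we get
\[
\int_{\{x_1\in I_n\}}|\gamma_n|T^2\le\delta^2\e+o(\e).
\]
Let $\chi(t)=|I_n\cap(t_0,t)|/|I_n|$. Testing with $\chi(x_1)T$ yields
\[
\int_{\{x_1>t_1\}}\gamma_n[\nabla T]\le\int|\chi'(x_1)\,T\,\gamma_n\nabla w\cdot e_1|\le C\delta\e+o(\e),
\]
with $C$ independent of $\delta$. This proves \eqref{eq:far}.

Under (c), \eqref{eq:claim} is immediate. For (a) and (b), constants may now depend on $\delta$. Let $z_\delta=\min(1,(2|w|/\delta-1)_+)$, so that $E(z_\delta)\lesssim\e$. We have $|\gamma_n^{-1}|\lesssim1+|d_n|_F$ and $|\{|w|>\delta/4\}|=o(\e)$. Hence
\[
\int|\nabla z_{\delta/2}|\le E(z_{\delta/2})^{1/2}\Big(\int_{\{|w|>\delta/4\}}|\gamma_n^{-1}|\Big)^{1/2}\lesssim\e .
\]
Put $\Pi_t=\{x_1=t\}$, and set $p=d-1$ in case (a). By Chebyshev's inequality we can choose $I_n$ so that, for $t\in I_n$,
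\[
\int_{\Pi_t}|\nabla z_{\delta/2}|+\gamma_n[\nabla z_\delta]\lesssim\e,\qquad\|\gamma_n\|_{L^p(\Pi_t\cap A_n)}\lesssim\|\gamma_n\|_{L^p(A_n)},
\]
and so that, in case (b), $\gamma_n^{-1}$ is bounded in $L^q(\Pi_t\cap\{\dist(\cdot,A_n)\le\rho_n\})$. The Gagliardo--Nirenberg inequality in $\Pi_t$ gives
\begin{equation}\label{eq:slice}
\mathcal H^{d-1}\big(\Pi_t\cap\{|w|\ge\delta/2\}\big)\lesssim\e^{(d-1)/(d-2)} .
\end{equation}
In case (a), H\"older's inequality and \eqref{eq:slice} bound the contribution of each slice to \eqref{eq:claim} by $C\e\|\gamma_n\|_{L^{d-1}(A_n)}=o(\e)$.

In case (b) we may assume that $\rho_n\le1$. Tile $\Pi_t$ by cubes $Q$ of diameter $\rho_n$. By \eqref{eq:slice} and $\rho_n^{d-2}/\e\to\infty$, $z_\delta$ vanishes on at least half of each cube. Let $\bar q=2q/(q+1)\in[1,2]$. The hypotheses on $p$ and $q$ say that $2p'<\infty$ and $\frac1{2p'}\ge\frac1{\bar q}-\frac1{d-1}$. The Sobolev--Poincar\'e inequality thus gives $\|z_\delta\|_{L^{2p'}(Q)}\le C\|\nabla z_\delta\|_{L^{\bar q}(Q)}$, with $C$ independent of $\rho_n$. Let $O$ be the union of the cubes meeting $A_n$. Summing over them, as $2p'\ge\bar q$, we obtain
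\[
\|z_\delta\|^2_{L^{2p'}(O)}\lesssim\|\nabla z_\delta\|^2_{L^{\bar q}(O)}\le\|\gamma_n^{-1}\|_{L^q(O\cap\Omega)}\int_{\Pi_t}\gamma_n[\nabla z_\delta]\lesssim\e .
\]
Therefore $\int_{\Pi_t\cap A_n}|\gamma_n|z_\delta^2\lesssim\e\|\gamma_n\|_{L^p(A_n)}=o(\e)$, and \eqref{eq:claim} follows. Theorem~\ref{thm:local} is proved.

\section{An example}\label{sec:ex}

In this section $\gamma_0=I$ and we use the trivial choice. We write $b_\gamma$ for the form associated with a conductivity $\gamma$.

Let $d\ge3$, write $x=(x_1,\bar x)$, and suppose that $\Sigma=[0,\ell]\times\{0\}$ lies in the interior of $K$. Given a small $t>0$, put $h=t^{1/(d-1)}$, and let $0<\rho\le h/3$ and $0<\kappa\le1$. With $f(x_1)=\max(\rho,h-x_1,h-\ell+x_1)$, define a wire with conical ends, and a sheath around it, by
\[
\mathcal T=\{0<x_1<\ell,\ |\bar x|<f(x_1)\},\qquad\mathcal S=\{2h<x_1<\ell-2h,\ 2\rho<|\bar x|<3\rho\}.
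\]
If $B'$ is the unit ball of $\R^{d-1}$, we set
\[
\Phi=\frac{(1,f'\bar x/f)}{|B'|f^{d-1}}\,1_{\mathcal T},\qquad\gamma=1+t\ell|\Phi|-(1-\kappa)1_{\mathcal S}.
\]
Integrating along the curves $x_1\mapsto(x_1,f(x_1)z)$, $z\in B'$, shows that $\int\Phi\cdot\nabla\phi$ is the difference of the means of $\phi$ over the two end discs of $\mathcal T$, and that $\ell\le\int|\Phi|\le\ell+2h$.

\begin{lem}\label{lem:wire}
If $\|\nabla u\|_\infty\le1$ and $V=u(\ell e_1)-u(0)$, then
\[
|b_\gamma(u,u)-tV^2|\le C\big(th+\kappa\rho^{d-3}+\kappa^{-1}\rho^{d-1}\big),
\]
where $C$ depends only on $d$ and $\ell$. If $\kappa=1$ and $\rho$ is small enough in terms of $t$, the right-hand side can be replaced by $Cth$. We then call the wire \emph{bare}.
\end{lem}

\begin{proof}
With $U=u+w$, the functional \eqref{eq:Lb} is
\[
\int t\ell|\Phi||\nabla U|^2+\int\big(|\nabla w|^2-(1-\kappa)1_{\mathcal S}|\nabla U|^2\big).
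\]
On $\mathcal S$ the second integrand lies between $-\kappa^{-1}$ and $2\kappa|\nabla w|^2+\kappa^{-1}$.

For the lower bound we use $\ell|\Phi||\nabla U|^2\ge2V\Phi\cdot\nabla U-V^2|\Phi|/\ell$. The first integral is therefore at least $tV^2-Cth+2tV\int\Phi\cdot\nabla w$. The Sobolev trace inequality in a half-space gives
\begin{equation}\label{eq:ends}
\Big|\int\Phi\cdot\nabla w\Big|\le Ch^{1-d/2}\|\nabla w\|_{L^2(\{x_1\notin[0,\ell]\})}.
\end{equation}
This term is absorbed by the second integral at a cost $Ct^2h^{2-d}=Cth$.

For the upper bound take $w=\zeta(x_1)\psi(\bar x)\big(u(0)+Vx_1/\ell-u\big)$. Here $0\le\zeta\le1$ vanishes outside $(2h,\ell-2h)$, equals one on $(3h,\ell-3h)$, and $|\zeta'|\le1/h$. The function $0\le\psi\le1$ equals one for $|\bar x|\le2\rho$ and vanishes for $|\bar x|\ge h$. The last factor of $w$ is $O(h)$ on the support of $\zeta'\psi$, so $|\nabla w|\le C(\psi+|\nabla\psi|)$. On $\mathcal T$ we have $|\nabla U|\le C$, with $\nabla U=Ve_1/\ell$ when $3h<x_1<\ell-3h$. The first integral is thus at most $tV^2+Cth$.

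If $\psi$ decreases linearly to zero across the sheath, the second integral is at most $C(\kappa\rho^{d-3}+\kappa^{-1}\rho^{d-1})$. If $\kappa=1$, we choose instead $\psi$ with $\|\psi\|_{H^1(\R^{d-1})}\le t$. This is possible for small $\rho$, because points have zero capacity in $\R^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,\textup{(i)}]
Let $\eta$ be a smooth symmetric matrix field supported in $K$. If $d\ge3$, let also $[x_i,x_i']$ be finitely many disjoint segments in the interior of $K$, with weights $a_i>0$. Let $\gamma^t-I$ be the sum of $t\eta$ and of the perturbations given by bare wires along these segments, with parameters $a_it$. As $t\to0$, uniformly for $\|\nabla u\|_\infty\le1$,
\begin{equation}\label{eq:finite}
t^{-1}b_{\gamma^t}(u,u)\to\int\eta[\nabla u]+\sum_ia_i\big(u(x_i)-u(x_i')\big)^2 .
\end{equation}
Indeed $t\int\eta[\nabla(u+w)]=t\int\eta[\nabla u]+O(t\|\nabla w\|_2+t\|\nabla w\|_2^2)$. In the lower bound, this error and the finitely many terms \eqref{eq:ends} are absorbed by $\|\nabla w\|_2^2$ at a cost $o(t)$. In the upper bound we add the test functions of Lemma~\ref{lem:wire}, which have disjoint supports and satisfy $\|\nabla w\|_2=O(t)$. Moreover, for small $t$,
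\[
\|\gamma^t-I\|_1+\|(\gamma^t)^{-1}-I\|_1\le C_d\,t\,\mathfrak m,\qquad\mathfrak m=\|\eta\|_1+\sum_ia_i|x_i-x_i'|^2 .
\]

Every form \eqref{eq:b} is a pointwise limit on $C^1$ of forms \eqref{eq:finite} with $\mathfrak m$ bounded. To see this, contract $K$ slightly towards its centre and mollify $m$. Restrict $J$ to $\{|x-x'|\ge\delta\}$ and approximate it by finitely many Dirac masses. Since $d\ge3$ whenever $J\neq0$, a small displacement of the end points makes the segments disjoint. A diagonal choice of $\e_n=t_n\to0$ then gives $b_n/\e_n\to b$, and \eqref{eq:formula} follows as in Section~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,\textup{(ii)}]
Suppose that \eqref{eq:range} holds. Since $|A_n|\to0$, $\gamma_n$ tends to zero in $L^{\tilde p}(A_n)$ for every $\tilde p<p$. If $q\le p$, then $p>d-1$ and (a) holds. If $q>p$, then (b) holds with $\rho_n=1$ and some $\tilde p\in(1,p)$. This part is valid for any $\gamma_0$.

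Suppose that \eqref{eq:range} fails. If $d=3$ and $q=\infty$, then $p=1$, and we take bare wires with $t\to0$. Otherwise put $\beta=\min(1,(d-1)/q)$ and $\alpha=2-\beta$. Then
\[
\beta\le\alpha<d-1,\qquad\beta q\le d-1\ \ (\beta=0\text{ if }q=\infty),\qquad\alpha p\le d-1 .
\]
The last inequality follows from $p\le d-1$ if $q\le d-1$, and from $\frac1p+\frac1q\ge\frac2{d-1}$ otherwise. For a large constant $Q$, let
\[
\rho\to0,\qquad\kappa=\rho^\beta,\qquad t=Q\rho^{d-1-\alpha}.
\]
Then $h/\rho\to\infty$ and $\kappa\rho^{d-3}+\kappa^{-1}\rho^{d-1}\le2t/Q$. Since $\gamma\le CQ\rho^{-\alpha}$ and $\int_{\mathcal T}\gamma\le Ct$, we have $\int_{\mathcal T}\gamma^p\le C_Q\rho^{d-1-\alpha p}$. Also $\int_{\mathcal S}\gamma^{-q}\le C\rho^{d-1-\beta q}$ if $q<\infty$, and $\gamma\ge1$ if $q=\infty$. The required bounds therefore hold. In all cases \eqref{eq:L1} holds with $\omega_n=\mathcal T\cup\mathcal S$, and $\e_n$ is comparable to $t$.

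Take test functions $u,v$ with disjoint supports and $u(0)=v(\ell e_1)=1$. By Lemma~\ref{lem:wire} and polarisation, $b_\gamma(u,v)\le-t/2$ for large $Q$ and small $t$. Every limit form $b$ thus has $J\ne0$. By Section~\ref{sec:prop}, $J$ is carried by $\Sigma\times\Sigma$.

Suppose that \eqref{eq:formula} also held, along a subsequence, with a form $b'$ given by a pair $(m',0)$. Passing to a further subsequence, $b(u,G_y)=b'(u,G_y)$ for all entire harmonic $u$ and all $y\in\Omega\setminus K$. If $v$ is entire harmonic, and $\chi\in C_c^\infty(\Omega)$ equals one near $K$, then $\chi v=\int G_y\,\Delta(\chi v)(y)\,dy$. The same holds with $N_y$, up to a constant. Hence $b(u,v)=b'(u,v)$. Choose $u=e^{\lambda(x_1+ix_2)}$ and $v=1/u$. The terms involving $m$ and $m'$ are $O(\lambda^2)$, whereas the term involving $J$ is
\[
-2\iint\big(\cosh\lambda(x_1-x_1')-1\big)\,dJ,
\]
which grows exponentially in absolute value. This is a contradiction.
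\end{proof}

\begin{rem}
These examples satisfy the splitting hypothesis of \cite{CO}. The choice $\alpha=\beta=1$ shows that convergence to zero in (a) cannot be replaced by boundedness. For this choice $\|\gamma_n\|_{L^p(A_n)}\to0$ for every $p<d-1$, $\gamma_n\ge1$ within distance $\rho/2$ of $A_n$, and $\rho^{d-2}$ is comparable to $\e_n$. The scale of $\rho_n$ in (b) is therefore optimal too.
\end{rem}

\appendix
\section{Additional proofs}\label{app}

Lemma~\ref{lem:Sob} is in the spirit of the estimates of \cite{DR,BW} for divergence-free matrix fields close to the identity. We give a direct proof.

\begin{proof}[Proof of Lemma~\ref{lem:Sob}]
Let $\mathcal M$ be the centred maximal operator, $|\sigma|^2=\sum_i|\sigma_i|^2$, and $Z_n=\{\mathcal M(|\sigma|^2)>\eta^2\}$, with $\eta=\eta(d)$ to be chosen. The weak type inequality gives $|Z_n|\le C\e_n$. Outside $K$ the minimisers $\sigma_i$ are curl-free and divergence-free, hence harmonic. It follows that $\mathcal M(|\sigma|^2)\le C\e_n\dist(\cdot,K)^{-d}$, which locates $Z_n$.

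By density, it suffices to prove \eqref{eq:Sob} for $\phi\in C_c^\infty(\Omega)$. Convolution of $\sigma$ with a radially decreasing mollifier does not increase $\mathcal M(|\sigma|^2)$. Keeping $Z_n$ fixed, we may therefore assume that $\sigma$ is smooth.

Let $O$ be a smooth bounded open set and $x\in O\setminus Z_n$. By continuity there is a ball $B$ centred at $x$, of radius $\rho$ say, with $|O\cap B|=|B|/2$. By Bogovskii's theorem \cite{Bo}, there is a vector field $a\in W^{1,2d}_0(B)$ with $\dv a=1_O-\frac12$ and $\|\nabla a\|_{2d}\le C|B|^{1/(2d)}$. In particular $\|a\|_\infty\le C\rho$ and $\|\nabla a\|_2\le C|B|^{1/2}$. Since $\dv j_i=0$,
\[
\frac{|B|}4=\int_{O\cap B}\dv a=\sum_i\int_{O\cap B}(j_i-\sigma_i)\cdot\nabla a_i\le C\rho\sum_i\int_{B\cap\partial O}|j_i\cdot\nu|+C\eta|B| .
\]
For small $\eta$ this gives $\rho^{d-1}\le C\sum_i\int_{B\cap\partial O}|j_i\cdot\nu|$. Vitali's lemma provides disjoint balls of this kind, of radii $\rho_k$, with $|O\setminus Z_n|\le C\sum\rho_k^d$. Hence
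\[
|O\setminus Z_n|^{(d-1)/d}\le C\sum_k\rho_k^{d-1}\le C\sum_i\int_{\partial O}|j_i\cdot\nu| .
\]
Apply this to $O=\{|\phi|>t\}$, which is smooth for almost every $t>0$, and integrate in $t$. Minkowski's inequality and the coarea formula give \eqref{eq:Sob}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:BD}]
Let $\mathcal K$ be the Schwartz kernel of $b$. It is supported in $K\times K$. Let $\Psi\ge0$ be a test function supported off the diagonal. Its convolution with a narrow nonnegative product mollifier is a superposition, with nonnegative weights, of products $u(x)v(x')$ as in Lemma~\ref{lem:sign}. Thus $\langle\mathcal K,\Psi\rangle\le0$. Off the diagonal, therefore, $\mathcal K=-2J$ for a symmetric Radon measure $J\ge0$.

Let $\eta\in C_c^\infty(\R^d;[0,1])$ equal one near the origin, and put $\vartheta(z)=|z|^2\eta(z)$ and $\mathrm e_\zeta(x)=e^{i\zeta\cdot x}$. By Fourier inversion,
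\begin{multline*}
2\iint|x-x'|^2\Big(1-\eta\Big(\frac{x-x'}\tau\Big)\Big)dJ\\
=-\langle\mathcal K,|x-x'|^2\rangle+\frac{\tau^2}{(2\pi)^d}\int_{\R^d}\hat\vartheta(\zeta)\,b(\mathrm e_{\zeta/\tau},\mathrm e_{-\zeta/\tau})\,d\zeta .
\end{multline*}
By \eqref{eq:C1} the right-hand side stays bounded as $\tau\to0$. Fatou's lemma gives $\iint|x-x'|^2dJ<\infty$.

Let $b_J$ be the last term of \eqref{eq:b}, and $b_0=b-b_J$. The form $b_0$ satisfies \eqref{eq:C1}, and its kernel is supported on the diagonal of $K\times K$. By the structure theorem for distributions supported on a subspace \cite[Theorem 2.3.5]{Ho}, $b_0$ is a finite sum
\[
b_0(u,v)=\sum_\alpha\langle T_\alpha,u\,\partial^\alpha v\rangle,
\]
with distributions $T_\alpha$ supported in $K$. For each test function $\phi$, the polynomial $b_0(\phi\,\mathrm e_{-\zeta},\mathrm e_\zeta)=\sum\langle T_\alpha,\phi\rangle(i\zeta)^\alpha$ is $O(1+|\zeta|^2)$. Hence $T_\alpha=0$ for $|\alpha|>2$. Also $T_0=0$, because $b_0(u,1)=0$. After an integration by parts,
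\[
b_0(u,v)=\sum_{i,j}\langle m_{ij},\partial_iu\,\partial_jv\rangle+\sum_j\langle S_j,u\,\partial_jv\rangle,\qquad m_{ij}=m_{ji}.
\]
Since $b_0(1,uv)=0$, the last sum is antisymmetric in $(u,v)$. It is also symmetric, so it vanishes.

By dominated convergence, $\lambda^{-2}b_J(\phi\,\mathrm e_{\lambda\zeta},\psi\,\mathrm e_{-\lambda\zeta})\to0$. This proves \eqref{eq:HF}, with the left-hand side read as a duality pairing. Taking $\psi=1$ and using \eqref{eq:C1}, we obtain $|\langle m[\zeta],\phi\rangle|\le C|\zeta|^2\|\phi\|_\infty$. Thus $m$ is a finite measure.
\end{proof}

\end{document}
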